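\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\SC}{\textup{\textsc{Sparsest Cut}}}
\newcommand{\MM}{\textup{\textsc{Maximum Multicut}}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\WO}{\mathsf{W[1]}}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
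\DeclareMathOperator{\val}{val}

\title{Parameterized Approximability of Sparsest Cut and Maximum Multicut\\
(Rounding Cuts over Unbreakable Decompositions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Sparsest Cut problem we are given a graph with capacities on its edges and demands between pairs of vertices, and we seek a cut that minimizes the ratio of its capacity to the demand it separates. Under the Unique Games Conjecture there is no polynomial-time constant-factor approximation, and a ratio below $2$ is out of reach even for graphs of bounded tree-width. For uniform demands, much more is possible when an optimal cut has few edges. We determine what is possible for \emph{general} demands, with the number $k$ of cut edges as the parameter.

We show that finding an optimal cut is $\WO$-hard, already on series-parallel graphs. Our main result is a deterministic $(1+\eps)$-approximation on all graphs in time $(k/\eps)^{\cO(k)}n^{\cO(1)}$. The exponent of $1/\eps$ is optimal up to a constant factor under the Exponential Time Hypothesis. We also give a parameterized approximation scheme for the maximization version of Multicut, in which $k$ edges are deleted to separate as much demand as possible.

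Both schemes build on an idea of Inamdar, Lokshtanov, Saurabh and Surianarayanan [ESA '23]: a dynamic program over a tree decomposition with unbreakable bags can afford to round its tables if the decomposition has logarithmic depth. Their algorithm rounds vertex counts. With general demands there are no such counts, so we round the cuts themselves. The main new ingredient is a packing theorem, which says that only few relevant partial solutions at a node can be pairwise far apart in a metric defined by the demands.
\end{abstract}

\section{Introduction}

Finding the bottleneck of a network is a basic task in combinatorial optimization. If the edges have capacities and pairs of vertices wish to exchange traffic, the natural bottleneck is a cut that has little capacity compared with the traffic that must cross it. This is the \SC{} problem, which has been central to approximation algorithms since the work of Leighton and Rao~\cite{LR}. For general demands the best known polynomial-time ratio is $\cO(\sqrt{\log n})$, by Chang, Naor and Ren~\cite{CNR}, improving on Arora, Lee and Naor~\cite{ALN}. Every constant ratio is hard under the Unique Games Conjecture~\cite{CKKRS,KV}, and a recent preprint~\cite{OAI} shows $\mathsf{NP}$-hardness of every constant ratio, even for uniform demands.

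Two ways around this hardness have been explored. The first restricts the graph. On graphs of bounded tree-width, Gupta, Talwar and Witmer~\cite{GTW} gave a $2$-approximation and showed that $2$ is optimal under the Unique Games Conjecture. Cohen-Addad, M\"omke and Verdugo~\cite{CMV} achieved the same ratio in $\FPT$ time. The second restricts the solution, and assumes that an optimal cut has only $k$ edges. For uniform demands and unit capacities, the problem is then solved exactly in $\FPT$ time by the algorithms for \textsc{Minimum Bisection}~\cite{CLPPS,CKLPPSW}, and Anand, Lee, Li and Saranurak~\cite{ALLS} obtained ratios polylogarithmic in $k$ in polynomial time. Javadi and Nikabadi~\cite{JN} study further parameters. We consider the case that these results leave open: arbitrary graphs, arbitrary demands, and a cut with few edges.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
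\SC\\
\textbf{Input:} A graph $G$, positive edge capacities $\capa$, non-negative demands $d$ on pairs of vertices, and a positive integer $k$.\\
\textbf{Task:} Among the sets $S\subseteq V(G)$ with $|\delta(S)|\le k$ and $\dem(S)>0$, minimize the \emph{sparsity} $\capa(\delta(S))/\dem(S)$. Here $\delta(S)$ is the set of edges leaving $S$, and $\dem(S)$ is the total demand of the pairs with exactly one vertex in $S$.
\end{tcolorbox}

We write $\phi_k$ for the optimum. Exhaustive search finds it in time $n^{\cO(k)}$. To our knowledge, it was not known whether $\phi_k$ can be computed, or approximated to arbitrary precision, in $\FPT$ time. One may try to combine tree-width reduction~\cite{MOR} with the algorithm of~\cite{CMV}, but this route stops at ratio $2$.

The same question arises for \textsc{Multicut}. Deciding whether $k$ edges can separate \emph{all} demand pairs is $\FPT$~\cite{BDT,MR}. When they cannot, one would like to separate as much as possible. Budgeted cut problems of this kind were studied by Engelberg, K\"onemann, Leonardi and Naor~\cite{EKLN}.

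\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\MM\\
\textbf{Input:} A graph $G$, non-negative demands $d$ on pairs of vertices, and a positive integer $k$.\\
\textbf{Task:} Find a set $F$ of at most $k$ edges that maximizes the total demand of the pairs whose vertices lie in different components of $G-F$.
\end{tcolorbox}

On stars this is \textsc{Partial Vertex Cover}, which has a parameterized approximation scheme by Marx~\cite{Marx08}. On trees it is a coverage problem of bounded VC-dimension, so the scheme of Badanidiyuru, Kleinberg and Lee~\cite{BKL} applies. We know of no such scheme for general graphs, where deleting a single edge typically separates nothing.

\paragraph*{Our Results.}
We give approximation schemes for both problems. Throughout, $0<\eps\le 1/2$, and $n^{\cO(1)}$ includes a polynomial in the bit length of the input numbers.

\begin{theorem}\label{thm:sc}
There is a deterministic algorithm that, given a feasible instance of \SC{} and $\eps$, runs in time $(k/\eps)^{\cO(k)}n^{\cO(1)}$ and finds a set $S$ with $|\delta(S)|\le k$ and sparsity at most $(1+\eps)\phi_k$.
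\end{theorem}

In particular, the unrestricted problem has a polynomial-time approximation scheme on all instances in which some sparsest cut has $\cO(\log n/\log\log n)$ edges.

\begin{theorem}\label{thm:mm}
There is a deterministic algorithm that, given an instance of \MM{} and $\eps$, runs in time $(k/\eps)^{\cO(k^3/\eps)}n^{\cO(1)}$ and finds at most $k$ edges that separate at least $1-\eps$ times the optimal demand.
\end{theorem}

The approximation cannot be avoided, and the exponent of $1/\eps$ in Theorem~\ref{thm:sc} is tight.

\begin{theorem}\label{thm:hard}
\SC{} and \MM{} are $\WO$-hard parameterized by $k$, even on series-parallel graphs with unit capacities and polynomially bounded integer demands. Under the Exponential Time Hypothesis, neither problem has an approximation scheme with running time $f(k)\cdot(n/\eps)^{o(k)}$, for any computable $f$.
\end{theorem}

\paragraph*{Our Methods.}
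Theorem~\ref{thm:hard} is a short reduction from \textsc{Multicolored Clique}. The two schemes share one dynamic program. We describe the technique it starts from, and then what has to change.

\paragraph*{Rounding over Unbreakable Decompositions.}
Lampis~\cite{Lampis} shrinks the tables of a dynamic program by rounding the numbers that index them. Each level of the decomposition adds some error, so the method needs logarithmic depth. It was originally confined to graphs of bounded width. Inamdar, Lokshtanov, Saurabh and Surianarayanan~\cite{ILSS} extended it to all graphs, in their scheme for \textsc{Fair Bisection}. They proved that the tree decompositions with unbreakable bags of Cygan et al.~\cite{CLPPS,CKLPPSW} can be made to have logarithmic depth. We use their decomposition as a black box and follow their plan.

\paragraph*{Rounding Cuts instead of Numbers.}
In \textsc{Fair Bisection}, the rest of the graph only needs to know \emph{how many} vertices of each color a partial solution puts on each side. With general demands it needs to know \emph{which} vertices. We therefore measure the distance between two partial solutions by the outgoing demand of the vertices on which they disagree, and keep only a net in this metric.

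A small net exists for two reasons. First, a cut with $k$ edges changes sides at most $2k$ times along a depth-first order of the vertices, and these positions can be rounded. This fact is familiar, and is closely related to the bounded VC-dimension of small cuts~\cite{Kleinberg,FM}. It does not suffice, because the total outgoing demand can be far larger than the optimum. The second reason removes this obstacle. Using important cuts~\cite{Marx06,CLL}, we divide the relevant partial solutions into few groups. Within a group they differ only on a region whose outgoing demand is covered by $k+1$ \emph{feasible} cuts, and is thus comparable to the optimum.

\paragraph*{From One Block to Many.}
This argument needs solutions that do not fall apart into independent pieces. For \SC{} we may assume that this is so. An optimal multicut, however, can consist of several blocks in distant parts of the graph. We use the dynamic program as an oracle for one block and combine blocks by a bounded search. The search is in the spirit of~\cite{BKL}, but it never lists the $n^{\Theta(k)}$ possible blocks.

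\paragraph*{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:nets} proves the packing theorem. Section~\ref{sec:algo} gives the dynamic program and derives Theorems~\ref{thm:sc} and~\ref{thm:mm}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

The input graph $G=(V,E)$ is simple and has $n\ge2$ vertices. A function on vertices, edges or pairs is extended to sets by summation. We write $\delta_H(S)$ for the set of edges of a graph $H$ with exactly one end in $S$, and omit $H$ when $H=G$.

We may assume that $G$ is connected. For \SC, a positive demand between two components gives a cut of sparsity zero, and otherwise we treat each component separately. For \MM, we discard the demands between different components, which are always separated. We then choose one vertex from each component and identify the chosen vertices.

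A \emph{labeling} of a graph $H$ is a map $\lambda\colon V(H)\to\{0,\dots,k\}$. We let $\cut(\lambda)$ be the set of edges of $H$ whose ends have different labels, and call $|\cut(\lambda)|$ the \emph{order} of $\lambda$. The labeling \emph{breaks} a vertex set if it uses at least two labels on it. For a labeling of $G$, let $\Sep(\lambda)$ be the set of vertex pairs with different labels, and let $\sep(\lambda)=d(\Sep(\lambda))$.

\begin{definition}[Tight labeling]
A labeling $\lambda$ of $G$ is \emph{tight} if it is not constant, has order at most $k$, and $G-\lambda^{-1}(a)$ is connected for every label $a$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $F\subseteq E$ with $|F|\le k$. There are tight labelings $\lambda_1,\dots,\lambda_p$ such that the sets $\cut(\lambda_i)$ are disjoint subsets of $F$, and every pair disconnected in $G-F$ belongs to some $\Sep(\lambda_i)$.
\end{lemma}
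\begin{proof}
Contract each component of $G-F$ and delete loops. We get a connected multigraph $Q$ whose edges belong to $F$. Let $B$ be a block of $Q$, that is, a maximal connected subgraph with at least one edge and no cut vertex. The components of $G-E(B)$ correspond bijectively to the at most $k+1$ nodes of $B$. Give them distinct labels. This labeling cuts exactly $E(B)$. It is tight, because $B$ stays connected when any node is removed.

The blocks partition $E(Q)$. Given two distinct nodes of $Q$, take a path between them and let $B$ be the block of its first edge. A path that leaves a block never returns to it, so the two nodes lie in different components of $Q-E(B)$.
\end{proof}

We use standard rooted tree decompositions $(T,\beta)$, with the notation of~\cite{ILSS}. For a node $t$, the \emph{adhesion} $\sigma(t)$ is the intersection of the bag $\beta(t)$ with the bag of its parent, and is empty at the root. The set $\gamma(t)$ is the union of the bags in the subtree of $t$, and $\alpha(t)=\gamma(t)\setminus\sigma(t)$. The graph $G_t$ has vertex set $\gamma(t)$ and consists of the edges with at least one end in $\alpha(t)$. The decomposition is \emph{compact} if, whenever $\alpha(t)\neq\emptyset$, the graph $G[\alpha(t)]$ is connected and $N(\alpha(t))=\sigma(t)$. A set $X\subseteq V$ is \emph{$(q,k)$-unbreakable} if every $S\subseteq V$ with $|\delta(S)|\le k$ satisfies $|X\cap S|\le q$ or $|X\setminus S|\le q$.

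\begin{proposition}[{\cite[Corollary 1]{ILSS}}]\label{prop:td}
Given $G$ and $k$, one can compute in time $2^{\cO(k\log k)}n^{\cO(1)}$ a compact rooted tree decomposition of $G$ of depth $\cO(\log n)$ in which every adhesion has at most $8k$ vertices and every bag is $(9k,k)$-unbreakable.
\end{proposition}

We delete every subtree whose root $t$ has $\alpha(t)=\emptyset$. If a remaining non-root node has $\sigma(t)=\emptyset$, then $\gamma(t)=V$, and we keep only its subtree. So we may assume that $\alpha(t)$ and $\sigma(t)$ are non-empty for all non-root nodes. The following facts then hold.
\begin{itemize}
\item[(D1)] Every $G_t$ is connected. Hence a labeling that breaks $\sigma(t)$ cuts an edge of $G_t$.
\item[(D2)] If $t\neq t'$ have the same depth, then $\alpha(t)\cap\gamma(t')=\emptyset$. Hence $G_t$ and $G_{t'}$ share no edge.
\item[(D3)] The set $V\setminus\beta(t)$ is the disjoint union of $V\setminus\gamma(t)$ and the sets $\alpha(t')$ for the children $t'$ of $t$. The neighborhoods of these sets are contained in $\sigma(t)$ and $\sigma(t')$, respectively.
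\end{itemize}

\subsection{Important Cuts}
The following is the standard bound on the number of important cuts, in the form we need. It is used only in the analysis.

\begin{proposition}[\cite{Marx06,CLL}; see {\cite[Section 8.2]{book}}]\label{prop:imp}
Let $X$ and $Y$ be disjoint non-empty vertex sets of a graph $H$, and let $\ell\ge0$. Call a set $C$ \emph{admissible} if $X\subseteq C\subseteq V(H)\setminus Y$ and $|\delta_H(C)|\le\ell$. There is a family of at most $4^\ell$ admissible sets with the following property. If $C$ is admissible and every component of $H[C]$ meets $X$, then $C$ is contained in a member of the family.
\end{proposition}

\section{Obtaining Small Nets of Partial Solutions}\label{sec:nets}

In this section we show that a small number of partial solutions approximate all the relevant ones. We first round labelings with respect to an arbitrary vertex weighting. We then show that the weighting which matters to the dynamic program has small total weight.

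\begin{lemma}\label{lem:round}
Let $H$ be a connected graph with non-negative vertex weights $\nu$. Let $\theta>0$, and let $j\le k$ and $m$ be positive integers with $\nu(V(H))\le m\theta$. There is a family $\Xi$ of at most $(10k^2m)^{3j}$ labelings of $H$ such that every labeling of order at most $j$ differs from some $\xi\in\Xi$ on a set of weight at most $\theta$. The family can be computed in time polynomial in this bound and the input size.
\end{lemma}
\begin{proof}
List the vertices as $v_1,v_2,\dots$ in the preorder of a spanning tree of $H$. A \emph{breakpoint} of a labeling is an index $i$ such that $v_i$ and $v_{i+1}$ have different labels. The tree paths between consecutive vertices use each tree edge at most twice in total, and the path at a breakpoint contains a cut edge. So a labeling of order at most $j$ has at most $2j$ breakpoints.

Put $\rho=\theta/(2j)$ and $s_i=\nu(\{v_1,\dots,v_i\})$, with $s_0=0$. Mark $v_i$ if $\lfloor s_i/\rho\rfloor>\lfloor s_{i-1}/\rho\rfloor$. At most $2jm$ vertices are marked. Divide the list into \emph{intervals}, namely the single marked vertices and the maximal runs of unmarked vertices. There are at most $4jm+1\le5km$ intervals, and each run has weight less than $\rho$.

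Let $\Xi$ consist of the labelings that are constant on each interval and have at most $2j$ breakpoints. Such a labeling is specified by its first label and $2j$ pairs (interval, new label), with repetitions allowed. Hence
\[
|\Xi|\le(k+1)\bigl(5km(k+1)\bigr)^{2j}\le(10k^2m)^{3j}.
\]
Given $\lambda$ of order at most $j$, let $\xi$ give each interval the $\lambda$-label of its first vertex. Then $\xi\in\Xi$. The two labelings differ only on intervals that $\lambda$ breaks. There are at most $2j$ of these and all are runs, so their total weight is at most $\theta$.
\end{proof}

For the rest of the section, fix the decomposition $(T,\beta)$ from Proposition~\ref{prop:td}, a non-root node $t$, and edge costs $\cost\colon E\to\{0,\dots,b\}$ with $b\ge1$. The cost of a labeling is the cost of its cut edges. The restriction $\lambda|_t$ of a labeling $\lambda$ of $G$ is the labeling it induces on $G_t$.

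\begin{definition}[Anchored labelings and types]
A labeling $\psi$ of $G_t$ is \emph{anchored} if it has order at most $k$, breaks $\sigma(t)$, and for every label $a$, every component of $G_t-\psi^{-1}(a)$ meets $\sigma(t)$. Its \emph{type} consists of
\begin{enumerate}
\item its order, its cost, and its values on $\sigma(t)$, and
\item for each label $a$, the partition of $\sigma(t)\setminus\psi^{-1}(a)$ given by the components of $G_t-\psi^{-1}(a)$.
\end{enumerate}
\end{definition}

\begin{definition}[Value and distance]
For $v\in\alpha(t)$ let $\mu_t(v)=\sum_{w\notin\gamma(t)}d(vw)$, and let $\mu_t(v)=0$ for $v\in\sigma(t)$. For labelings $\psi,\psi'$ of $G_t$, let $\val_t(\psi)$ be the total demand of the pairs inside $\gamma(t)$ that receive different labels, and let
\[
\dist_t(\psi,\psi')=\mu_t\bigl(\{v:\psi(v)\neq\psi'(v)\}\bigr).
\]
\end{definition}

The next lemma says that partial solutions of the same type are interchangeable, at a loss bounded by their distance.

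\begin{lemma}\label{lem:swap}
Let $\lambda$ be a tight labeling that breaks $\sigma(t)$. Then $\lambda|_t$ is anchored. Let $\psi$ be an anchored labeling of the same type with $\val_t(\psi)\ge\val_t(\lambda|_t)$, and let $\lambda'$ equal $\psi$ on $\gamma(t)$ and $\lambda$ elsewhere. Then $\lambda'$ is tight, has the same order and cost as $\lambda$, and
\[
\sep(\lambda')\ge\sep(\lambda)-\dist_t(\psi,\lambda|_t).
\]
\end{lemma}
\begin{proof}
Fix a label $a$. Some vertex of $\sigma(t)$ has a label other than $a$. Every $v\in\alpha(t)$ with $\lambda(v)\ne a$ is joined to that vertex by a path in $G-\lambda^{-1}(a)$. Up to its first vertex in $\sigma(t)$, this path lies in $G_t$. So $\lambda|_t$ is anchored.

The labelings $\lambda$ and $\lambda'$ agree outside $\alpha(t)$, so they cut the same edges outside $G_t$. Inside $G_t$ they have the same order and cost, since the types agree. The graph $G-\lambda^{-1}(a)$ is the union of a part in $G_t$ and a part in $G-\alpha(t)$, which overlap only in $\sigma(t)$. Passing to $\lambda'$ changes only the first part. Both before and after the change, all components of that part meet $\sigma(t)$, and they induce the same partition there. So the union stays connected, and $\lambda'$ is tight.

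The pairs inside $\gamma(t)$ contribute at least as much to $\sep(\lambda')$ as to $\sep(\lambda)$. Any other pair that changes status has one vertex outside $\gamma(t)$ and one relabeled vertex in $\alpha(t)$. These pairs have total demand at most $\dist_t(\psi,\lambda|_t)$.
\end{proof}

\begin{lemma}\label{lem:types}
The anchored labelings of $G_t$ of order $j$ have at most $(2kb)^{\cO(j)}$ different types.
\end{lemma}
\begin{proof}
By (D1), $j\ge1$. For such a labeling $\psi$, the graph $G_t-\cut(\psi)$ has at most $j+1$ components. Numbering them gives a labeling $\kappa$ of $G_t$ of order $j$. The type of $\psi$ is determined by the values of $\kappa$ on $\sigma(t)$, the $\psi$-label of each component, the pairs of components joined by the $j$ cut edges, and the cost.

Apply Lemma~\ref{lem:round} with weight $1$ on $\sigma(t)$ and $0$ elsewhere, with $\theta=1/2$ and $m=16k$. It shows that $\kappa$ has at most $(160k^3)^{3j}$ possible restrictions to $\sigma(t)$. The remaining data have at most $(k+1)^{j+1}(k+1)^{2j}(jb+1)$ possible values.
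\end{proof}

The packing theorem is stated in terms of a number $\Lambda>0$ that bounds the demand across all small cuts:
\begin{equation}\label{eq:promise}
\dem(S)\le\Lambda\qquad\text{for every $S\subseteq V$ with $|\delta(S)|\le k$.}
\end{equation}
For $\theta>0$ define
\begin{equation}\label{eq:N}
m=\lceil2(k+1)\Lambda/\theta\rceil,\qquad N_j=(4k+4)^{2j}\,(10k^2m)^{3j}.
\end{equation}

\begin{theorem}\label{thm:pack}
Assume~\eqref{eq:promise}. Let $\lambda$ be a labeling of $G$ of order at most $k$ that breaks $\sigma(t)$, and let $j$ be the order of $\lambda|_t$. Let $\cA$ be a set of anchored labelings of $G_t$ of order $j$ that agree with $\lambda$ on $\sigma(t)$. If any two members of $\cA$ are at distance more than $\theta$, then $|\cA|\le N_j$.
\end{theorem}
\begin{proof}
Write $\sigma_a=\sigma(t)\cap\lambda^{-1}(a)$. We first assign to each $\psi\in\cA$ a tuple $(K_0,\dots,K_k)$ of \emph{cores} such that, for every label $a$,
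\begin{equation}\label{eq:core}
K_a\subseteq\psi^{-1}(a),\qquad K_a\cap\sigma(t)=\sigma_a,\qquad|\delta_{G_t}(K_a)|\le j.
\end{equation}
Let $j_a=|\delta_{G_t}(\psi^{-1}(a))|$. Then $j_a\le j$ and $\sum_aj_a=2j$. If $\sigma_a=\emptyset$, put $K_a=\emptyset$. Otherwise apply Proposition~\ref{prop:imp} to $G_t$ with $X=\sigma(t)\setminus\sigma_a$, $Y=\sigma_a$ and $\ell=j_a$. The set $X$ is non-empty because $\sigma(t)$ is broken. The set $C=\gamma(t)\setminus\psi^{-1}(a)$ is admissible, and all its components meet $X$ because $\psi$ is anchored. So $C$ is contained in a member $\widehat C$ of a family of at most $4^{j_a}$ admissible sets, and this family depends only on $a$ and $j_a$. The set $K_a=\gamma(t)\setminus\widehat C$ satisfies~\eqref{eq:core}.

There are at most $(k+1)^{2j}$ vectors $(j_0,\dots,j_k)$ with sum $2j$, and each allows at most $4^{2j}$ tuples. So at most $(4k+4)^{2j}$ tuples of cores occur. Fix one of them, and let $R=\gamma(t)\setminus\bigcup_aK_a$. All members of $\cA$ with this tuple agree outside $R$.

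We claim that $\mu_t(R)\le(k+1)\Lambda$. For each label $a$, let
\[
S_a=K_a\cup\{w\notin\gamma(t):\lambda(w)=a\}.
\]
By~\eqref{eq:core}, at most $j$ edges of $G_t$ leave $S_a$. Every other edge has both ends in $V\setminus\alpha(t)$, where $S_a$ coincides with $\lambda^{-1}(a)$. Such an edge leaves $S_a$ only if $\lambda$ cuts it, and $\lambda$ cuts at most $k-j$ edges outside $G_t$. So $|\delta(S_a)|\le k$, and $\dem(S_a)\le\Lambda$ by~\eqref{eq:promise}. Now consider a pair $vw$ with $v\in R$ and $w\notin\gamma(t)$. The set $S_{\lambda(w)}$ contains $w$ but not $v$. Hence $\mu_t(R)\le\sum_a\dem(S_a)\le(k+1)\Lambda$, as claimed.

Apply Lemma~\ref{lem:round} to $G_t$ with weights $\mu_t$ on $R$ and zero elsewhere, and with error $\theta/2$. By the claim, the number $m$ from~\eqref{eq:N} satisfies the hypothesis of that lemma. Two members of $\cA$ that have this tuple and are rounded to the same $\xi$ would be at distance at most $\theta$. So at most $(10k^2m)^{3j}$ members have this tuple, and the theorem follows.
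\end{proof}

Note that the bound applies only to boundary conditions that extend to a labeling of $G$ of order at most $k$. The algorithm does not know which these are. It simply stops filling a table when the bound is reached.

\section{Approximation Algorithms}\label{sec:algo}

Both approximation schemes follow from the next theorem.

\begin{theorem}\label{thm:core}
There is a deterministic algorithm that takes a connected graph $G$, demands $d$, positive integers $k$ and $b$, costs $\cost\colon E\to\{0,\dots,b\}$, and rationals $\Lambda>0$ and $0<\eta\le1/2$. It runs in time $(kb/\eta)^{\cO(k)}n^{\cO(1)}$ and outputs a list $\cL$ of labelings of $G$ of order at most $k$. If~\eqref{eq:promise} holds, then for every tight labeling $\lambda^*$ there is $\lambda\in\cL$ with the same order and cost as $\lambda^*$ and with
\[
\sep(\lambda)\ge\sep(\lambda^*)-\eta\Lambda.
\]
\end{theorem}

Compute the decomposition of Proposition~\ref{prop:td}. Let $h=\cO(\log n)$ be a positive upper bound on its depth, and set
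\[
\theta=\frac{\eta\Lambda}{kh}.
\]
With this choice, the numbers in~\eqref{eq:N} satisfy $N_j\le(k\log n/\eta)^{\cO(j)}$.

For each non-root node $t$ we compute a \emph{table} $M_t$. This is a set of anchored labelings of $G_t$ with at most $N_j$ members of each type of order $j$. By Lemma~\ref{lem:types}, a table has at most $B^j$ members of order $j$, for some $B=(kb\log n/\eta)^{\cO(1)}$.

\begin{definition}[Represented labelings]
A labeling $\lambda$ of $G$ is \emph{represented at} a non-root node $t$ if it is constant on $\gamma(t)$ or $\lambda|_t\in M_t$. It is \emph{represented below} a node if it is represented at every child of that node.
\end{definition}

\begin{definition}[Good $M_t$]
The table $M_t$ is \emph{good} if the following holds for every tight labeling $\lambda$ that breaks $\sigma(t)$ and is represented below $t$. There is a tight labeling $\lambda'$ that agrees with $\lambda$ outside $\alpha(t)$, has the same order and cost, and satisfies $\lambda'|_t\in M_t$ and $\sep(\lambda')\ge\sep(\lambda)-\theta$.
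\end{definition}

\begin{lemma}\label{lem:step}
Given a node $t$ and the tables of its children, one can compute the following in time $(kB)^{\cO(k)}n^{\cO(1)}$.
\begin{enumerate}
\item A set $\cC_t$ of labelings of $G_t$ of order at most $k$, called \emph{candidates}, that contains $\lambda|_t$ for every tight $\lambda$ represented below $t$.
\item If $t$ is not the root, a table $M_t$, which is good whenever~\eqref{eq:promise} holds.
\end{enumerate}
\end{lemma}

We first derive Theorem~\ref{thm:core} from the lemma, and prove the lemma in Section~\ref{sec:step}.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Apply Lemma~\ref{lem:step} to all nodes, from the leaves up. Put every candidate of the root in $\cL$. For every other node $t$ and every candidate in $\cC_t$ that is constant on $\sigma(t)$, extend the candidate to $G$ by giving that label to all vertices outside $\gamma(t)$. This does not change the order. Put the extension in $\cL$.

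The running time is $(kb\log n/\eta)^{\cO(k)}n^{\cO(1)}$. If $k\le\log n/\log\log n$ then $(\log n)^k\le n$, and otherwise $\log n=\cO(k^2)$. This gives the stated bound.

Assume~\eqref{eq:promise}, and let $\lambda^*$ be tight. We modify it in rounds $i=h,h-1,\dots,0$. At the start of round $i$ we have a tight labeling $\lambda$ with the same order and cost as $\lambda^*$, such that
\begin{itemize}
\item $\lambda$ is represented at every node of depth $i+1$, and
\item $\sep(\lambda)\ge\sep(\lambda^*)-(h-i)k\theta$.
\end{itemize}
For $i=h$ we take $\lambda=\lambda^*$. A round has two cases.

\emph{Case 1: for some node $t$ of depth $i$, $\lambda$ breaks $\gamma(t)$ but not $\sigma(t)$.}
By Lemma~\ref{lem:step}, $\lambda|_t\in\cC_t$. If $t$ is the root, then $\lambda\in\cL$. Otherwise let $a$ be the label on $\sigma(t)$. The graph $G-\lambda^{-1}(a)$ is connected, meets $\alpha(t)$ and avoids $\sigma(t)$, so it lies inside $\alpha(t)$. Thus every vertex outside $\gamma(t)$ has label $a$, and again $\lambda\in\cL$. Since $hk\theta=\eta\Lambda$, we are done.

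\emph{Case 2: at every node $t$ of depth $i$, either $\lambda$ is constant on $\gamma(t)$ or it breaks $\sigma(t)$.}
By (D1) and (D2), at most $k$ nodes are of the second kind. At each of them in turn, replace $\lambda$ by the labeling $\lambda'$ provided by the good table $M_t$. By (D2), a replacement at $t$ changes no label in $\gamma(t')$ for any other node $t'$ of depth $i$, so the replacements do not interfere. Afterwards $\lambda$ is represented at every node of depth $i$, and $\sep(\lambda)$ has dropped by at most $k\theta$. We proceed to round $i-1$.

A tight labeling is not constant and the root has an empty adhesion. So Case~1 occurs in round $0$ at the latest.
\end{proof}

\subsection{Computing $M_t$: Proof of Lemma~\ref{lem:step}}\label{sec:step}

The bag $\beta(t)$ may be huge, but its unbreakability lets us list the ways in which a tight labeling can split it. Let $\Gamma_t$ be the graph obtained from $G[\beta(t)]$ by turning $\sigma(t)$ and the adhesion of every child of $t$ into a clique.

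\begin{lemma}\label{lem:bag}
Let $\lambda$ be tight, let $a$ be a most frequent label on $\beta(t)$, and let $X=\beta(t)\setminus\lambda^{-1}(a)$. Then $|X|\le27k$, the graph $\Gamma_t[X]$ is connected or empty, and every vertex of $X$ has degree at most $44k^2$ in $\Gamma_t$.
\end{lemma}
\begin{proof}
At most $k$ edges leave any union of label classes. So if $a$ occurs more than $9k$ times in the bag, unbreakability gives $|X|\le9k$. Otherwise every label occurs at most $9k$ times in the bag. If the bag had more than $27k$ vertices, then by adding classes one at a time we would reach a union containing between $9k+1$ and $18k$ of them. More than $9k$ would remain outside, contradicting unbreakability. Hence $|X|\le27k$.

Any two vertices of $X$ are joined by a path in $G-\lambda^{-1}(a)$. By (D3), consecutive vertices of $\beta(t)$ along this path are adjacent in $G$ or lie in a common adhesion. They all belong to $X$, so $\Gamma_t[X]$ is connected.

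Let $x\in X$. A neighbor of $x$ in $\Gamma_t$ that is not in $X$ has label $a$. So it is joined to $x$ by a cut edge, or lies in $\sigma(t)$, or lies in the broken adhesion of a child. By (D1) and (D2), at most $k$ children have a broken adhesion. The degree of $x$ is therefore at most $27k+k+8k+8k^2\le44k^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{The candidates.} List the empty set and all connected sets $X$ of at most $27k$ vertices of $\Gamma_t$ whose vertices have degree at most $44k^2$. Each such non-empty set is the vertex set of a walk with at most $54k$ steps, so there are at most $n(2k)^{\cO(k)}$ of them. For each $X$, try all labelings of $X$ and all choices of one common label for $\beta(t)\setminus X$. Discard the resulting labeling of the bag if it breaks the adhesions of more than $k$ children. Otherwise extend it to $G_t$ as follows.
\begin{itemize}
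\item If $\sigma(t')$ is not broken for a child $t'$, give its label to all of $\alpha(t')$.
\item For the other children $t'$, try all ways to choose one member of each $M_{t'}$ that agrees with the labels on $\sigma(t')$, such that the orders of the chosen members sum to at most $k$.
\end{itemize}
These orders are positive, so there are at most $2^k$ ways to fix them. For each way there are at most $B^k$ choices of members. Let $\cC_t$ consist of the resulting labelings of order at most $k$.

Let $\lambda$ be tight and represented below $t$. By Lemma~\ref{lem:bag}, we try its restriction to the bag, and this restriction is not discarded. Every member of a table breaks the adhesion. So for each child $t'$, the labeling $\lambda$ is constant on $\gamma(t')$ if it does not break $\sigma(t')$, and $\lambda|_{t'}\in M_{t'}$ if it does. Hence $\lambda|_t\in\cC_t$.

\emph{The table.} Treat each type separately, and let $j$ be its order. Scan the anchored candidates of this type by non-increasing $\val_t$. Insert a candidate into $M_t$ if fewer than $N_j$ candidates of this type have been inserted and it is at distance more than $\theta$ from each of them. Types, values and distances are computable in polynomial time, so the time bound follows.

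Assume~\eqref{eq:promise}. Let $\lambda$ be tight, break $\sigma(t)$, and be represented below $t$. By Lemma~\ref{lem:swap}, $\lambda|_t$ is anchored, so it is scanned. If it is inserted, take $\lambda'=\lambda$. Otherwise, we claim that a previously inserted $\psi$ of the same type satisfies $\dist_t(\psi,\lambda|_t)\le\theta$. If not, $\lambda|_t$ was rejected because $N_j$ candidates had already been inserted. Together with $\lambda|_t$ they would be $N_j+1$ labelings at pairwise distance more than $\theta$, contradicting Theorem~\ref{thm:pack}.

Since $\psi$ was scanned earlier, $\val_t(\psi)\ge\val_t(\lambda|_t)$. Lemma~\ref{lem:swap} now provides the required $\lambda'$. Thus $M_t$ is good.
\end{proof}

\subsection{Sparsest Cut: Proof of Theorem~\ref{thm:sc}}

Below, to \emph{guess} a quantity means to try all its possible values and return the best feasible solution found. If $x>0$ is the total demand of an unknown set of pairs, we can guess a number in $[x,2x]$. Indeed, one of the numbers $2^id(uv)$ works, where $uv$ is a heaviest pair of the set and $0\le i\le\lceil2\log_2n\rceil$.

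\begin{proof}[Proof of Theorem~\ref{thm:sc}]
For a labeling $\lambda$ of $G$, write $\capa(\lambda)=\capa(\cut(\lambda))$. The capacities of the cuts around its label classes sum to $2\capa(\lambda)$, and their demands sum to $2\sep(\lambda)$. So if $\lambda$ has order at most $k$ and $\sep(\lambda)>0$, one of its classes is a feasible solution of sparsity at most $\capa(\lambda)/\sep(\lambda)$. It therefore suffices to find a labeling of order at most $k$ for which this ratio is at most $(1+\eps)\phi_k$.

Apply Lemma~\ref{lem:blocks} to the edges of an optimal cut $S^*$. The resulting labelings have total capacity at most $\capa(\delta(S^*))$, and their values of $\sep$ sum to at least $\dem(S^*)$. So one of them, $\lambda^*$, has $\sep(\lambda^*)>0$ and $\capa(\lambda^*)\le\phi_k\sep(\lambda^*)$. Guess the largest capacity $c$ of an edge cut by $\lambda^*$. Also guess a number $\Lambda$ with $k\sep(\lambda^*)\le\Lambda\le2k\sep(\lambda^*)$.

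Contract all edges of capacity more than $c$, adding up demands and deleting loops. Then subdivide each remaining edge once, giving both halves its capacity and giving the new vertex no demand. Call the resulting simple connected graph $G'$. We transfer $\lambda^*$ to $G'$ by giving each new vertex the label of one of its neighbors. It remains tight and keeps its order, capacity and separated demand. Conversely, a labeling or a cut of $G'$ induces one of $G$ with the same separated demand and with no larger order or capacity.

In particular, every set $S$ with at most $k$ outgoing edges in $G'$ satisfies
\[
\dem(S)\le\frac{kc}{\phi_k}\le\frac{k\capa(\lambda^*)}{\phi_k}\le k\sep(\lambda^*)\le\Lambda.
\]
So~\eqref{eq:promise} holds in $G'$. Let $u=\eps c/(3k)$ and $\cost(e)=\lceil\capa(e)/u\rceil$. These costs are at most $b=\lceil3k/\eps\rceil$. Run the algorithm of Theorem~\ref{thm:core} on $G'$ with $\eta=\eps/(6k)$. Its list contains a labeling $\lambda$ of order at most $k$ with
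\begin{align*}
\capa(\lambda)&\le u\cost(\lambda)=u\cost(\lambda^*)\le\capa(\lambda^*)+ku\le(1+\eps/3)\capa(\lambda^*),\\
\sep(\lambda)&\ge\sep(\lambda^*)-\eta\Lambda\ge(1-\eps/3)\sep(\lambda^*).
\end{align*}
Since $(1+\eps/3)/(1-\eps/3)\le1+\eps$, the labeling that $\lambda$ induces on $G$ is as required. There are polynomially many guesses, and each takes time $(k/\eps)^{\cO(k)}n^{\cO(1)}$.
\end{proof}

\subsection{Maximum Multicut: Proof of Theorem~\ref{thm:mm}}

Let $\OPT$ be the optimum. We may assume that it is positive. Guess $\Lambda\in[\OPT,2\OPT]$. Every labeling $\lambda$ of order at most $k$ then has $\sep(\lambda)\le\Lambda$. In particular,~\eqref{eq:promise} holds for $d$ and for every demand function that is pointwise at most $d$.

We compute a list whose size does not depend on $n$ and which contains a substitute for any one block of a solution, whatever the other blocks are.

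\begin{lemma}\label{lem:list}
For $0<\eta\le1/2$, one can compute in time $(k/\eta)^{\cO(k/\eta)}n^{\cO(1)}$ a list $\cL^*$ of at most $(k/\eta)^{\cO(k/\eta)}$ labelings with the following property. For every labeling $\zeta$ of order at most $k$ and every tight labeling $\lambda^*$, some $\lambda\in\cL^*$ has the same order as $\lambda^*$ and satisfies
\begin{equation}\label{eq:marginal}
d\bigl(\Sep(\lambda)\setminus\Sep(\zeta)\bigr)\ge d\bigl(\Sep(\lambda^*)\setminus\Sep(\zeta)\bigr)-4\eta\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=\lceil1/\eta\rceil$. For each order $j\in\{1,\dots,k\}$ we run a recursive search of depth $r$. A call receives a set $U$ of vertex pairs, which is empty in the first call.

The call gives each vertex $v$ the weight $\nu(v)=\sum_{w:\,vw\in U}d(vw)$. It computes the family $\Xi$ of Lemma~\ref{lem:round} for $G$, with order bound $k$, error $\eta\Lambda$ and $m=\lceil2r/\eta\rceil$. For each $\xi\in\Xi$ it does the following.
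\begin{enumerate}
\item Let $d_\xi$ be obtained from $d$ by setting the demands in $U\cap\Sep(\xi)$ to zero.
\item Run the algorithm of Theorem~\ref{thm:core} with demands $d_\xi$, zero costs, $b=1$, and the current $\Lambda$ and $\eta$. Among the listed labelings of order $j$, let $\lambda$ maximize $d_\xi(\Sep(\lambda))$. If there is none, skip $\xi$.
\item Add $\lambda$ to $\cL^*$. Unless the call is at depth $r$, recurse on $U\cup\Sep(\lambda)$.
\end{enumerate}
Each level adds at most $\Lambda$ to $d(U)$. So $\nu(V)\le2r\Lambda\le m\eta\Lambda$, as Lemma~\ref{lem:round} requires. (If this bound fails, the guess of $\Lambda$ was wrong and we abandon it.) Since $|\Xi|\le(k/\eta)^{\cO(k)}$, the bounds on size and time follow.

Fix $\zeta$ and $\lambda^*$, and consider the search for the order $j$ of $\lambda^*$. In each call, follow a branch $\xi$ that differs from $\zeta$ on a set of $\nu$-weight at most $\eta\Lambda$. Let $d^\circ$ be obtained from $d$ by setting the demands in $U\cap\Sep(\zeta)$ to zero. The functions $d_\xi$ and $d^\circ$ differ only on pairs of $U$ that contain a vertex where $\xi$ and $\zeta$ disagree. So $|d_\xi(A)-d^\circ(A)|\le\eta\Lambda$ for every set $A$ of pairs. Using this twice and Theorem~\ref{thm:core} once, we see that this branch finds a labeling $\lambda$ with
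\[
d^\circ(\Sep(\lambda))\ge d^\circ(\Sep(\lambda^*))-3\eta\Lambda\ge d\bigl(\Sep(\lambda^*)\setminus\Sep(\zeta)\bigr)-3\eta\Lambda.
\]
By the definition of $d^\circ$,
\[
d\bigl(\Sep(\lambda)\setminus\Sep(\zeta)\bigr)=d^\circ(\Sep(\lambda))-d\bigl((\Sep(\lambda)\cap\Sep(\zeta))\setminus U\bigr).
\]
If the last term is at most $\eta\Lambda$, then $\lambda$ satisfies~\eqref{eq:marginal}. Otherwise, adding $\Sep(\lambda)$ to $U$ increases $d(U\cap\Sep(\zeta))$ by more than $\eta\Lambda$. This cannot happen at all $r$ levels, because $\sep(\zeta)\le\Lambda\le r\eta\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Compute $\cL^*$ with $\eta=\eps/(8k)$. Try every collection of at most $k$ members of $\cL^*$ whose orders sum to at most $k$, and take the union of their cut edges. Return the best such union. This takes time $(k/\eps)^{\cO(k^3/\eps)}n^{\cO(1)}$.

Apply Lemma~\ref{lem:blocks} to an optimal solution. It gives $p\le k$ tight labelings $\lambda_1,\dots,\lambda_p$ of total order at most $k$ with $d(\bigcup_i\Sep(\lambda_i))\ge\OPT$. We replace them one at a time by members of $\cL^*$ of the same order.

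To replace $\lambda_i$, let $\zeta$ be the common refinement of the other current labelings. It cuts at most $k$ edges. As $G$ is connected, it has at most $k+1$ classes, so we may regard it as a labeling. The set $\Sep(\zeta)$ is the union of the sets $\Sep(\lambda_{i'})$ over $i'\neq i$. By Lemma~\ref{lem:list}, some replacement for $\lambda_i$ decreases $d(\Sep(\zeta)\cup\Sep(\lambda_i))$ by at most $4\eta\Lambda$.

The total loss is at most $4k\eta\Lambda\le\eps\OPT$. The final collection is one of those we try, and deleting its cut edges disconnects every pair that one of its members separates.
\end{proof}

\section{$\WO$-Hardness Parameterized by the Number of Cut Edges}\label{sec:hard}

We reduce from the following problem.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\textsc{Multicolored Clique}\\
\textbf{Input:} A graph whose vertices are divided into $q$ classes, each indexed by $\{0,\dots,N-1\}$, where $q,N\ge2$.\\
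\textbf{Question:} Is there a clique with one vertex from each class?
\end{tcolorbox}

\begin{proposition}[\cite{CHKX}; see {\cite[Chapters 13 and 14]{book}}]\label{prop:clique}
\textsc{Multicolored Clique} is $\WO$-hard parameterized by $q$. Under the Exponential Time Hypothesis it has no algorithm with running time $f(q)N^{o(q)}$, for any computable $f$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G$ consist of two vertices $s,t$ and $k=q+1$ internally disjoint $s$--$t$ paths $P_0,\dots,P_q$, with unit capacities. The internal vertices of $P_i$, starting from $s$, are $v_{i,1},\dots,v_{i,\ell_i}$. Here $\ell_0=q(N-1)$, and $\ell_i=N-1$ for $i\ge1$. For $p=(p_0,\dots,p_q)$ with $0\le p_i\le\ell_i$, let
\[
S_p=\{s\}\cup\{v_{i,a}:a\le p_i\}.
\]
The sets $S_p$ are exactly the sets that contain $s$, avoid $t$, and have at most $k$ outgoing edges. Each has exactly $k$.

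For $1\le i<j\le q$, let $g_{ij}(a,a')$ be $1$ if vertex $a$ of class $i$ is adjacent to vertex $a'$ of class $j$, and $0$ otherwise. Let $g_{0j}=0$. Define
\[
\Phi(p)=\sum_{0\le i<j\le q}g_{ij}(p_i,p_j)-\Bigl(\sum_{i=0}^qp_i-\ell_0\Bigr)^2.
\]
For any $p_1,\dots,p_q$ we can choose $p_0$ so that the square vanishes. Thus $\max_p\Phi(p)=\binom q2$ if the clique exists, and the maximum is smaller otherwise.

\textbf{The demands.} Let $x_{i,a}$ be $1$ if $a\le p_i$ and $0$ otherwise. By telescoping, every function of $p_i$ alone is an affine function of the variables $x_{i,a}$. In the same way, $g_{ij}(p_i,p_j)$ is an affine function plus $\sum_{a,a'}\Delta_{ij}(a,a')\,x_{i,a}x_{j,a'}$, where
\[
\Delta_{ij}(a,a')=g_{ij}(a,a')-g_{ij}(a-1,a')-g_{ij}(a,a'-1)+g_{ij}(a-1,a'-1)\le2.
\]
The square contributes functions of single coordinates and the terms $-2p_ip_j=-2\sum_{a,a'}x_{i,a}x_{j,a'}$. Hence $\Phi$ is an affine function minus
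\[
\sum_{i<j}\sum_{a,a'}\bigl(2-\Delta_{ij}(a,a')\bigr)x_{i,a}x_{j,a'}.
\]
Give the pair $v_{i,a}v_{j,a'}$ the demand $2-\Delta_{ij}(a,a')\ge0$. The indicator that $S_p$ separates this pair is $x_{i,a}+x_{j,a'}-2x_{i,a}x_{j,a'}$. So these demands contribute
\[
2\Phi(p)+z_0+\sum_{i,a}z_{i,a}x_{i,a}
\]
to $\dem(S_p)$, where $z_0$ and the $z_{i,a}$ are computable integers of polynomial magnitude.

We cancel the linear terms. If $z_{i,a}>0$, add demand $z_{i,a}$ between $v_{i,a}$ and $s$, which contributes $z_{i,a}(1-x_{i,a})$. If $z_{i,a}<0$, add demand $-z_{i,a}$ between $v_{i,a}$ and $t$, which contributes $-z_{i,a}x_{i,a}$. Let $D_0$ be the total demand so far, and give the pair $st$ the demand $D=kD_0+1$. Now
\[
\dem(S_p)=z+2\Phi(p)\ge D
\]
for a computable integer $z$ that does not depend on $p$.

\textbf{Correctness.} Each $S_p$ has sparsity at most $k/D$. A cut that does not separate $s$ from $t$ has demand at most $D_0$, so if its demand is positive then its sparsity is at least $1/D_0>k/D$. Hence $\phi_k=k/(z+2\max_p\Phi(p))$. Likewise, an optimal multicut must separate $s$ from $t$, because $D>D_0$. It then deletes exactly one edge from each path, so its value is $z+2\max_p\Phi(p)$. Either optimum tells us whether the clique exists, which proves $\WO$-hardness.

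All objective values are ratios of integers bounded by a fixed polynomial in $qN$. So there is $\eps=(qN)^{-\cO(1)}$ for which an approximation scheme returns an optimal solution. Since $k=q+1$, the second statement follows from Proposition~\ref{prop:clique}.
\end{proof}

\section{Conclusion}\label{sec:concl}

With general demands, \SC{} is $\WO$-hard parameterized by the number of cut edges, but it has an approximation scheme running in time $(k/\eps)^{\cO(k)}n^{\cO(1)}$. The same dynamic program yields a parameterized approximation scheme for \MM. Thus the rounding method of~\cite{Lampis,ILSS} is not limited to objectives described by a few counters. It also applies when the relevant partial solutions have small nets.

Three questions remain. First, Theorem~\ref{thm:hard} concerns the dependence on $\eps$, and does not exclude time $2^{\cO(k)}n^{\cO(1)}$ for each fixed $\eps$. Single-exponential algorithms for \textsc{Minimum Bisection} were found recently~\cite{AKW,Kumabe}, and it would be interesting to have one here. Second, our scheme for \MM{} is exponential in $1/\eps$. Can its running time be made $(k/\eps)^{k^{\cO(1)}}n^{\cO(1)}$? Third, does Theorem~\ref{thm:sc} hold when the parameter is the ratio between the capacity of the sparsest cut and the capacity of a global minimum cut?

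\end{document}
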